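\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{conj}[theor]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exam}[theor]{Example}

\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\fX{{\mathfrak X}}
\def\fZ{{\mathfrak Z}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\TT{{\mathbb T}}
\def\kcirc{{k^\circ}}
\def\tilk{{\tilde k}}
\def\an{{\rm an}}
\def\HT{{\rm HT}}
\def\Sk{{\rm Sk}}
\def\Spf{{\rm Spf}}
\def\Res{{\rm Res}}
\def\cha{{\rm char}}
\def\dlog{d\log}

\begin{document}
\title{Skeletons of $F$-pure non-archimedean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The locus where a pluricanonical form on a compact quasi-smooth Berkovich space has maximal K\"ahler seminorm is expected to be a finite polyhedron. In positive residual characteristic, Temkin deduced this from the existence of semistable models. We prove it, in any dimension and in both equal and mixed characteristic, for every space with a formal model whose closed fiber is an $F$-pure local complete intersection. We show that such a model has a canonical piecewise linear skeleton, although no resolution of its singularities is known. The proof computes the K\"ahler seminorm by polydiscs in the fibers of a ground field extension, and uses this to control Hodge--Tate images of integral \'etale classes.
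\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $k$ be a complete algebraically closed non-archimedean field, let $x$ be a point of a $k$-analytic space $X$, and let $L/k$ be a complete extension. The fiber of $X_L\to X$ over $x$ is $\cM(\cH(x)\widehat\otimes_kL)$. It has a single maximal point, because the tensor norm is multiplicative. This property was introduced by Berkovich \cite{Be} and established by Poineau \cite{Po}, and Temkin and Zutler \cite{TZ} characterized it over an arbitrary ground field. The size of the fiber matters too. For a point of type 4 on the line the fiber is a disc (see \cite[\S3.2]{TZ}), and its radius is the value at $x$ of the K\"ahler seminorm of $dt$, defined by Temkin in \cite{Te}.

The K\"ahler seminorm was introduced in order to construct skeletons canonically. Given a non-zero pluricanonical form $\phi$ on a compact quasi-smooth space $X$, let $M_\phi$ be the locus where $\|\phi\|$ is maximal. The union $\Sk(X)$ of these loci is the {\em essential skeleton}. This construction goes back to Kontsevich and Soibelman \cite{KS} and to Musta\c{t}\u{a} and Nicaise \cite{MN}, who worked over discretely valued fields; see also \cite{NX}. By definition $M_\phi$ is merely a compact set, but one expects much more.

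\begin{conj}\label{mainconj}
The set $M_\phi$ is a compact piecewise linear (PL) subspace of $X$. In particular, it is a finite polyhedron and all its points are monomial.
\end{conj}

Temkin proved this in residual characteristic zero \cite[Theorem~8.2.9]{Te}. In residual characteristic $p$ he proved it when $X$ has a residually tame quasi-\'etale covering with a strictly semistable model \cite[Lemma~8.2.7]{Te}. The existence of such coverings is a form of the local uniformization conjecture. Alterations cannot replace them, since a wild covering changes the seminorm. Our aim is to prove Conjecture~\ref{mainconj} for a wide class of singular reductions, without resolving them.

\subsection{$F$-pure models}
From now on $\cha(\tilk)=p>0$. An {\em $F$-pure model} is a quasi-compact separated admissible formal $\kcirc$-scheme $\fX$ of pure relative dimension $n$ such that the generic fiber is quasi-smooth and the closed fiber $\fX_s$ is an $F$-pure local complete intersection. By Fedder's criterion \cite{Fe}, a complete intersection $F_1=\dots=F_c=0$ is $F$-pure at the origin if and only if $(F_1\cdots F_c)^{p-1}\notin(x_1^p,\dots,x_N^p)$. Here are some closed fibers that are allowed.

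\begin{itemize}
\item[(i)] The closed fibers of semistable and polystable models.
\item[(ii)] Calabi--Yau hypersurfaces with non-zero Hasse invariant, however singular or reducible they are.
\item[(iii)] The hypersurface $xy=f(z_1,\dots,z_{n-1})$ for an arbitrary $f$. In particular, $F$-pure complete intersections include singularities that nobody knows how to resolve.
\end{itemize}

The relative dualizing sheaf $\omega_\fX$ is invertible. For a point $x$ of the generic fiber let $\rho(x)$ be the K\"ahler seminorm at $x$ of a generator of $\omega_\fX$ at the reduction of $x$. We define the {\em skeleton} of $\fX$ by $$S(\fX)=\{x\ |\ \rho(x)=1\}.$$ In the language of birational geometry, this is the space of log canonical places of the degeneration.

\subsection{Main results}
Our main result is Theorem~\ref{skeletonth}: for any $F$-pure model one has $\rho\le1$, and $S(\fX)$ is a compact PL subspace consisting of monomial points. We deduce in Theorem~\ref{maxth} that Conjecture~\ref{mainconj} holds for every pluricanonical form on the generic fiber $X$, and that $\Sk(X)$ is a compact PL subspace. There is no restriction on $n$, $p$, $\cha(k)$ or $|k^\times|$, and $X$ need not be proper or algebraic.

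Three results of independent interest enter the proof.

\begin{itemize}
\item[(a)] The K\"ahler seminorm at $x$ is the supremum of the volumes of polydiscs in the fiber of $X_{\cH(x)}\to X$ over $x$, see Theorem~\ref{polydiscth}. Thus Dwork's generic disc \cite{Dw} has an analogue at any point of a smooth variety where the seminorm does not vanish.
\item[(b)] On any smooth proper variety, the Hodge--Tate image of a class in $H^n(X,\ZZ_p(n))$ has seminorm at most 1, and the locus of equality is a compact PL subspace. If $\cha(k)=p$, the same holds for forms fixed by the Cartier operator, see Theorem~\ref{logth}. We call both kinds of forms {\em logarithmic}.
\item[(c)] On a smooth projective complete intersection with an arbitrary complete intersection reduction, every Cartier-fixed form on the reduction lifts to a logarithmic form, see Theorem~\ref{liftth}.
\end{itemize}

To combine them we embed an \'etale neighborhood in $\fX$ into a projective complete intersection, where (c) provides a logarithmic generator of the dualizing sheaf.

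The inequality $\rho\le 1$ is a statement of log canonicity, and it has known relatives. Hara and Watanabe \cite{HW} proved that $F$-purity implies log canonicity, Canton \cite{Ca} studied log discrepancies of arbitrary valuations through Frobenius, and a mixed characteristic version for Noetherian complete intersections was proved in \cite{PP}. The new point is the finite polyhedral structure of the locus of equality. The equal characteristic part of (b) follows quickly from the theorem of Bloch, Gabber and Kato, and the main work concerns mixed characteristic.

We do not prove Conjecture~\ref{mainconj} in general, and we prove nothing about local uniformization. Progress on resolution of singularities for large $p$ is reported in \cite{PS}; we do not use it.

\subsection{Conventions}
The valuation of $k$ is non-trivial, analytic spaces are Hausdorff and strictly analytic, varieties are irreducible, and $n\ge1$. For a tuple $f=(f_1,\dots,f_n)$ we write $df=df_1\wedge\dots\wedge df_n$ and $\dlog f=df/(f_1\cdots f_n)$. The Cartier operator is denoted by $C$. On a complete intersection $Y$ over a perfect field it is the trace map $F_*\omega_Y\to\omega_Y$, and $Y$ is $F$-pure if and only if this map is surjective.

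\subsection{AI disclosure}
This paper was written by an AI model.

\section{The K\"ahler seminorm}

\subsection{Basic properties}
Let $X$ be quasi-smooth of pure dimension $n$. We use the following facts from \cite[\S\S5--6]{Te}.

\begin{itemize}
\item[(K1)] For a pluricanonical form $\phi$ the function $x\mapsto\|\phi\|_x$ is upper semicontinuous. One has $\|h\phi\|=|h|\cdot\|\phi\|$, $\|\phi^{\otimes m}\|=\|\phi\|^m$ and $\|df\|\le\prod_i|f_i|$.
\item[(K2)] Pullback of forms is non-expansive. It is isometric for embeddings of analytic domains and for generic fibers of \'etale morphisms of admissible formal schemes.
\item[(K3)] Let $X$ be algebraic with function field $K$. If $x$ lies on a proper subvariety, then $\|\ \|_x=0$. Otherwise $x$ is a valuation on $K$, and for $\phi\in\Omega^n_{K/k}$ the number $\|\phi\|_x$ is the infimum of $\max_j|a_j|\prod_i|f_{ji}|$ over all presentations $\phi=\sum_ja_j\,df_j$.
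\end{itemize}

In (K3) we can rescale the $f_{ji}$ by elements of $k$ and keep only the largest term of the sum, since $\Omega^n_{K/k}$ is one-dimensional. This gives
\begin{equation}\label{normeq}
\|\phi\|_x=\inf\left\{\,|\phi/dt|\ \ \big|\ \ t\in(K^\circ)^n,\ dt\neq0\,\right\}.
\end{equation}
In particular, $\|dt\|_x=1$ if $t\in(K^\circ)^n$ and the derivations $\partial/\partial t_i$ preserve $K^\circ$. For example, this applies to the coordinates at the Gauss point of the unit polydisc.

\subsection{PL subspaces}
A point $x$ is {\em monomial} if the graded reduction of $\cH(x)$ has transcendence degree $n$ over that of $k$. Such a point lies in no nowhere dense Zariski closed subset. For a tuple $f$ of $n$ invertible functions let $S(f)$ be the set of points at which the graded reductions $\tilde f_1,\dots,\tilde f_n$ are algebraically independent. It is the preimage of the standard skeleton of $\mathbb G_m^n$, and its points are monomial.

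PL subspaces are understood as in \cite{Du} and \cite[\S7]{Te}, with rational slopes and constants in $|k^\times|$. We need three facts about them.

\begin{itemize}
\item[(P1)] If $X$ is compact, a finite union of sets $S(f_j)$ is a compact PL subspace \cite[Th\'eor\`eme~5.1]{Du}.
\item[(P2)] The restriction of $\|\phi\|$ onto a PL subspace is a PL function \cite[\S8]{Te}.
\item[(P3)] Being PL can be checked on a finite covering by compact analytic domains \cite[\S4]{Du}.
\end{itemize}

\begin{lem}\label{pllem}
Assume that $X$ is compact and $\phi$ is a canonical form with $\|\phi\|\le1$. Set $M=\{x\ |\ \|\phi\|_x=1\}$. Assume that there are an open subset $W\subseteq X$ and finitely many tuples $f_j$ of invertible functions on $W$ with $M\subseteq\bigcup_jS(f_j)$. Then $M$ is a compact PL subspace consisting of monomial points.
\end{lem}
\begin{proof}
By (K1) the set $M$ is compact, so it lies in a compact analytic domain $W_0\subseteq W$. By (P1) the set $P=W_0\cap\bigcup_jS(f_j)$ is a compact PL subspace. By (P2), $M$ is a level set of a PL function on $P$.
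\end{proof}

The sets $S(f)$ will arise through the following observation.

\begin{lem}\label{symbollem}
If $f$ is a tuple of $n$ invertible functions, then $\|\dlog f\|\le1$, and the inequality is strict outside of $S(f)$.
\end{lem}
\begin{proof}
The first claim is a part of (K1). Let $x\notin S(f)$. For a polynomial $P=\sum c_\alpha Z^\alpha$ over $k$ set $|P|_f=\max|c_\alpha f^\alpha|_x$. There is a polynomial with $|P(f)|_x<|P|_f$. Choose one of minimal degree. Dropping terms, we can assume that all of them have the same absolute value $r$ at $x$.

If all exponents were divisible by $p$, then $Q=\sum c_\alpha^{1/p}Z^{\alpha/p}$ would satisfy $|Q(f)^p-P(f)|\le|p|r$ and hence $|Q(f)|<|Q|_f$. This contradicts the minimality. So $|Z_i\partial_iP|_f=r$ for some $i$, and then $|f_i\partial_iP(f)|=r$, again by the minimality. Since
$$d(P(f))\wedge\bigwedge_{j\ne i}\dlog f_j=\pm f_i\,\partial_iP(f)\,\dlog f,$$
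we obtain that $\|\dlog f\|_x\le|P(f)|/r<1$.
\end{proof}

\subsection{Generic polydiscs}
Formula (\ref{normeq}) is suited to bounding a seminorm from above when a form is written explicitly. For forms of cohomological origin we need a dual description. Let $D_L$ denote the closed unit polydisc over $L$ with coordinates $S_1,\dots,S_n$.

\begin{theor}\label{polydiscth}
Let $X$ be a smooth $n$-dimensional variety, $x\in X^\an$ and $L=\cH(x)$. Let $\phi$ be a canonical form regular at $x$. Then
$$\|\phi\|_x=\sup_\iota\,|(\iota^*\phi/dS)(0)|,$$
where $\iota$ runs over the $L$-morphisms $D_L\to X_L^\an$ whose image lies over $x$.
\end{theor}
\begin{proof}
If $x$ lies on a proper subvariety, both sides vanish. So assume that $x$ is a valuation on $K=k(X)$ and set $V=K^\circ$. For any $\iota$, the elements of $V$ pull back to functions bounded by 1 on $D_L$, and their Jacobians are bounded by 1 too. By (\ref{normeq}) the supremum does not exceed $\|\phi\|_x$.

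To prove the converse we can assume that $\|\phi\|_x>0$. Fix $\pi\in k$ with $0<|\pi|<1$ and choose $t\in V^n$ such that $\phi=g\,dt$ with $|\pi g|\le\|\phi\|_x$. Let $f\in V$ and write $df=\sum a_i\,dt_i$. Replacing $t_i$ by $f$ multiplies $dt$ by $a_i$, so (\ref{normeq}) yields $|a_i|\cdot\|\phi\|_x\le|g|$, and hence $\pi a_i\in V$. Since $k$ is algebraically closed, the module $\Omega_{V/\kcirc}$ is torsion free by \cite[Theorem~6.5.20]{GR}. Therefore $\pi\Omega_{V/\kcirc}\subseteq\sum V\,dt_i$. If $I$ is the kernel of $V\otimes_{\kcirc}V\to V$, this says that
\begin{equation}\label{Ieq}
\pi I\subseteq\sum_iV\cdot(1\otimes t_i-t_i\otimes1)+I^2.
\end{equation}

The tuple $t$ is a separating transcendence basis of $K/k$. So there is a unique $k$-homomorphism $\tau\colon K\to K[[T_1,\dots,T_n]]$ such that $\tau(f)(0)=f$ for all $f$ and $\tau(t_i)=t_i+\pi^2T_i$. Let $\theta\colon V\otimes_{\kcirc}V\to K[[T]]$ send $a\otimes f$ to $a\tau(f)$, and set $N=\pi^{-1}\theta(I)$. This is a $V$-module of series without constant term, and (\ref{Ieq}) becomes
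$$N\subseteq\sum_iV\,T_i+N^2.$$
If all elements of $N$ have coefficients in $V$ in degrees below $m$, then the elements of $N^2$ have coefficients in $V$ in degrees up to $m$. Hence $N\subseteq V[[T]]$ by induction. We have proved that
$$\tau(f)\in f+\pi\sum_iT_i\,V[[T]]\qquad\text{for any }f\in V.$$

Substitute $T=\pi S$. Any $f\in K^\times$ can be rescaled by an element of $k$ so that $|\pi|<|f|\le1$. Thus $\tau(f)$ converges on $D_L$ and has constant absolute value $|f|$ there. It follows that $\tau$ defines a morphism $\iota\colon D_L\to X_L^\an$ whose image lies over $x$, and $\iota^*\phi=\pi^{3n}\tau(g)\,dS$. The coefficient has absolute value $|\pi^{3n}g|\ge|\pi|^{3n}\|\phi\|_x$, and $|\pi|$ can be taken arbitrarily close to 1.
\end{proof}

As a first application we show that $\|\phi\|$ is determined by its values at {\em divisorial} points, that is, points with $\widetilde{\cH(x)}$ of transcendence degree $n$ over $\tilk$. This holds for any smooth variety and will not be used later.

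\begin{cor}\label{densecor}
If $\|\phi\|_x>r>0$, then any neighborhood of $x$ contains a divisorial point $y$ with $\|\phi\|_y>r$.
\end{cor}
\begin{proof}
Keep the notation of the proof above, with $|\pi^{3n}g|_x>r$. We can assume that the neighborhood is given by conditions $|f_j|\in I_j$, where $f_j\in K^\times$ and the $I_j$ are open intervals, and that one of these conditions is $|\pi^{3n}g|>r$. Shrink $X$ to a closed subvariety of $\AA^N$ given by $N-n$ equations $F=0$. We can arrange that $t_1,\dots,t_n$ are the first $n$ coordinates, the $f_j$ are among the coordinates, and the Jacobian matrix $J$ of $F$ with respect to the last $N-n$ coordinates is invertible on $X$.

Truncate the series $\iota$ and $J(\iota)^{-1}$. For any $\varepsilon>0$ we obtain a tuple $P$ and a matrix $Q$ of polynomials over $L$, with Gauss norms bounded independently of $\varepsilon$, such that:
\begin{itemize}
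\item $P_i=a_i+\pi^3S_i$ for $i\le n$, with constants $a_i$;
\item $|F(P)|<\varepsilon$ and $|J(P)Q-1|<\varepsilon$;
\item the Gauss norm of $f_j(P)$ lies in a fixed compact subinterval of $I_j$.
\end{itemize}
These are finitely many conditions on the coefficients. By model completeness of algebraically closed valued fields they can be satisfied over $k$ too. For a small $\varepsilon$, Newton's method corrects the last $N-n$ entries of $P$ to a morphism $D_k\to X^\an$. It is a section of the \'etale map $t$ over a polydisc. The image $y$ of the Gauss point is divisorial, lies in the neighborhood, and satisfies $\|\phi\|_y=|\pi^{3n}g|_y>r$.
\end{proof}

\section{Logarithmic forms}

\subsection{The Hodge--Tate map}
Assume that $\cha(k)=0$. For a smooth rigid space $U$ let $\nu$ be the projection from the pro-\'etale site to the \'etale one. Scholze constructed multiplicative isomorphisms $R^i\nu_*\widehat\cO(i)=\Omega^i_U$, which take the Kummer class of a unit $h$ to $\dlog h$, see \cite[Proposition~3.23 and Lemma~3.24]{Sc2}. For $U$ of dimension $n$ the edge map gives
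$$\HT\colon H^n(U,\ZZ_p(n))\to H^n(U,\widehat\cO(n))\to\Gamma(U,\Omega^n_U).$$
It commutes with pullbacks and with extensions of the algebraically closed ground field, since cup products of Kummer classes generate $R^n\nu_*\widehat\cO(n)$ locally. It takes the symbol of a tuple of units $f$ to $\dlog f$. We apply it to \'etale classes on varieties by analytification.

\begin{lem}\label{htlem}
If $U$ is a smooth variety and $\gamma\in H^n(U,\ZZ_p(n))$, then $\|\HT(\gamma)\|\le1$ everywhere on $U^\an$.
\end{lem}
\begin{proof}
Consider first a class on the torus $\TT=\cM(A)$, where $A=L\{S_1^{\pm1},\dots,S_n^{\pm1}\}$ and $L$ is algebraically closed. Its image in $H^n(\TT,\widehat\cO(n))$ comes from $H^n(\TT,\widehat\cO^+(n))$. Up to almost isomorphism, the latter group is the sum of a torsion module and the free $A^\circ$-module generated by the symbol of $S$, see \cite[Lemmas~4.10, 5.5 and 5.6]{Sc1}. So the Hodge--Tate image lies in $A^\circ\dlog S$.

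Now let $x\in U^\an$. Near $x$ write $\HT(\gamma)=h\phi$, where $\phi$ is an algebraic generator of $\Omega^n_U$ and $h$ is analytic. Let $\iota$ be as in Theorem~\ref{polydiscth}, and extend $L$ to its completed algebraic closure. Applying the previous paragraph to the restriction of $\iota^*\gamma$ onto $\TT\subset D_L$, we see that $\iota^*(h\phi)/dS$ is bounded by 1 at the Gauss point, and hence on $D_L$. Since $|\iota^*h|=|h(x)|$ on $D_L$, the theorem gives $|h(x)|\cdot\|\phi\|_x\le1$.
\end{proof}

\subsection{The skeleton of a logarithmic form}
Let $X$ be a smooth proper variety of dimension $n$. We call $\phi\in H^0(X,\omega_X)$ {\em logarithmic} if either $\cha(k)=p$ and $C\phi=\phi$, or $\cha(k)=0$ and $\phi\in\HT(H^n(X,\ZZ_p(n)))$. Logarithmic forms constitute a finitely generated $\ZZ_p$-module. Its $\kcirc$-span in $H^0(X,\omega_X)$ will be denoted by $\Lambda(X)$.

\begin{theor}\label{logth}
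There exist a dense open $U\subseteq X$ and finitely many tuples $f_j$ of units on $U$ with the following property. Any $\phi\in\Lambda(X)$ satisfies $\|\phi\|\le1$, and the locus $\{\|\phi\|=1\}$ is a compact PL subspace contained in $\bigcup_jS(f_j)$.
\end{theor}
\begin{proof}
We claim that for a logarithmic form $\phi$ there are a dense open $U$ and finitely many tuples of units $f_j$ such that
\begin{equation}\label{symboleq}
\Big\|\phi-\sum_j\dlog f_j\Big\|\le|p|\qquad\text{on }U^\an.
\end{equation}
Set $K=k(X)$. If $\cha(k)=p$, then the Cartier-fixed elements of $\Omega^n_K$ are sums of forms $\dlog f$ by the theorem of Bloch, Gabber and Kato \cite[Theorem~2.1]{BK}. So the difference in (\ref{symboleq}) can be made zero.

If $\cha(k)=0$, write $\phi=\HT(\gamma)$. By the norm residue theorem \cite{Vo}, the group $H^n(K,\mu_p^{\otimes n})$ is generated by symbols. Hence on a dense open $U$ the class $\gamma$ is congruent modulo $p$ to a sum of symbols of units. The difference is $p\gamma'$ with $\gamma'\in H^n(U,\ZZ_p(n))$, and (\ref{symboleq}) follows from Lemma~\ref{htlem} applied to $\gamma'$.

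The seminorm vanishes outside of $U^\an$ by (K3). So (\ref{symboleq}) and Lemma~\ref{symbollem} imply that $\|\phi\|\le1$, with strict inequality outside of $\bigcup_jS(f_j)$. Choose one open $U$ and one finite family of tuples that work for a finite set of generators of $\Lambda(X)$. Then the same two inequalities hold for all $\phi\in\Lambda(X)$, and Lemma~\ref{pllem} concludes the proof.
\end{proof}

The theorem proves Conjecture~\ref{mainconj} for those $\phi\in\Lambda(X)$ whose seminorm reaches 1. In equal characteristic there is a criterion for this that involves no model.

\begin{cor}\label{toruscor}
Assume that $\cha(k)=p$ and $H^0(X,\omega_X)=k\phi$. Assume that there is a morphism $\iota\colon\TT\to X^\an$ from the unit torus over $k$ such that $\iota^*\phi=\sum a_\alpha S^\alpha\dlog S$ with $a_0\neq0$. Then Conjecture~\ref{mainconj} holds for $\phi$.
\end{cor}
\begin{proof}
Rescale $\phi$ so that $a_0=1$. The constant term of $C(\iota^*\phi)$ is $a_0^{1/p}=1$, and $C\phi$ is a multiple of $\phi$, so $C\phi=\phi$. By (K2), $\|\phi\|\ge1$ at the image of the Gauss point. It remains to use Theorem~\ref{logth}.
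\end{proof}

\section{Complete intersections}
In this section $\cX\subset\PP^N_{\kcirc}$ is given by $c=N-n\ge1$ forms. We assume that the closed fiber $Y$ has dimension $n$ and that the generic fiber $X$ is smooth, and we call such an $\cX$ a {\em complete intersection model}. No other assumption on $Y$ is made, so it can even be non-reduced.

\subsection{Frobenius and duality}
The module $H=H^n(\cX,\cO)$ is free, its formation commutes with base change, and Serre duality identifies $H^0(\cX,\omega_\cX)$ with its dual. The same holds for any family of complete intersections.

Since $\tilk$ is algebraically closed, $1-F$ is surjective on each $H^i(Y,\cO)$. So the Artin--Schreier sequence identifies $H^n(Y,\FF_p)$ with the Frobenius invariants of $H^n(Y,\cO)$. Furthermore, $H^n(Y,\cO)$ is the direct sum of $H^n(Y,\FF_p)\otimes\tilk$ and a subspace on which $F$ is nilpotent. The operator $C$ is dual to $F$. Thus a section of $\omega_Y$ is Cartier-fixed if and only if the corresponding functional $\theta$ satisfies
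\begin{equation}\label{fixedeq}
\theta(F\xi)=\theta(\xi)^p\qquad\text{for all }\xi\in H^n(Y,\cO).
\end{equation}
Such functionals correspond bijectively, by restriction, to linear maps $H^n(Y,\FF_p)\to\FF_p$.

\subsection{Specialization}
Next we show that no class of degree $n$ on $Y$ dies on the generic fiber. The idea is to move the class to a generic reduction, where this is known.

\begin{lem}\label{speclem}
If $\cha(k)=0$, then the map $H^n(Y,\FF_p)=H^n(\cX,\FF_p)\to H^n(X,\FF_p)$ is injective.
\end{lem}
\begin{proof}
Let $B$ be the scheme of tuples of forms of the given degrees that define complete intersections. It is open in an affine space over $\ZZ$. Let $T$ be the strict henselization of $B$ at the geometric point defined by $Y$, and let $f\colon\cX_T\to T$ be the universal family. Since $\kcirc$ is strictly henselian, $\cX$ is a pullback of $\cX_T$. By proper base change, a non-zero class $u\in H^n(Y,\FF_p)$ extends uniquely to $\cX_T$.

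Let $T^\circ\subset T$ be the open subscheme where $p$ is invertible and $f$ is smooth. It is irreducible, and $R^nf_*\FF_p$ is locally constant on it. So it suffices to show that $u$ is non-zero on a single geometric fiber over $T^\circ$.

Let $T_0\subset T$ be the divisor $p=0$. It is integral, and we denote its generic point by $\zeta$. The image of $u$ in the free module $H^n(\cX_{T_0},\cO)$ is non-zero at the closed point, hence also at $\zeta$. Therefore $u$ is non-zero on the geometric fiber $Y'$ over $\zeta$. This fiber is the generic complete intersection in characteristic $p$. It is smooth, and it is ordinary by Illusie's theorem \cite{Il}.

Choose a complete discrete valuation ring with an algebraically closed residue field that dominates $\cO_{T,\zeta}$. Let $X'$ be the geometric generic fiber of the family over it, and take $Y'$ to be its closed fiber. By \cite[(7.3) and (9.2)]{BK}, ordinarity implies that the term $E_2^{a,b}$ of the spectral sequence of nearby cycles with coefficients in $\FF_p$ is isomorphic to $H^a(Y',\Omega^b_{\log})$ and has dimension $h^a(Y',\Omega^b)$. Hodge numbers of smooth complete intersections do not depend on the characteristic \cite[Expos\'e~XI]{SGA}. Hence the total dimension of $E_2$ is the sum of the Betti numbers of $X'$, and the spectral sequence degenerates. In particular, $E_2^{n,0}=H^n(Y',\FF_p)$ embeds into $H^n(X',\FF_p)$. So $u$ is non-zero on $X'$, which is a geometric fiber over $T^\circ$.
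\end{proof}

\subsection{The lifting theorem}
We can now lift Cartier-fixed forms from the closed fiber.

\begin{theor}\label{liftth}
Let $\cX$ be a complete intersection model. Any Cartier-fixed section of $\omega_Y$ is the reduction of a section of $\omega_\cX$ whose restriction onto $X$ is logarithmic.
\end{theor}
\begin{proof}
Assume first that $\cha(k)=p$. Choose a basis $\xi_i$ of $H$ and write $F\xi_i=\sum_ja_{ij}\xi_j$. A functional on $H$ with coordinates $\theta_i$ defines a Cartier-fixed form if and only if $\theta_i^p=\sum_ja_{ij}\theta_j$ for all $i$. These equations define a finite flat $\kcirc$-scheme, and any $\tilk$-point of such a scheme lifts to a $\kcirc$-point.

Assume now that $\cha(k)=0$. Let $e$ be the generator of $H^{2n}(X,\ZZ_p(n))$ of degree one, and fix $\gamma\in H^n(X,\ZZ_p(n))$. An element $\xi\in H$ defines a class in $H^n(X,\widehat\cO^+)$, so we can define a functional $\theta_\gamma\colon H\to k$ by
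$$\gamma\cup\xi=\theta_\gamma(\xi)\,e\qquad\text{in }H^{2n}(X,\widehat\cO(n))=H^n(X,\Omega^n_X).$$

{\em Step 1. The functional $\theta_\gamma$ is Serre dual to $\pm\HT(\gamma)$.} The Leray spectral sequence of $\nu$ is multiplicative, so $\gamma\cup\xi$ is the product of $\HT(\gamma)\in H^0(X,\Omega^n_X)$ and $\xi\in H^n(X,\cO)$. It remains to see that $e$ has trace $\pm1$ in $H^n(X,\Omega_X^n)$. By the compatibility with Kummer classes, the \'etale Chern class of $\cO(1)$ lies in the first step of the Leray filtration and maps to the Hodge Chern class in $H^1(X,\Omega^1_X)$. The $n$-th powers of these classes both have degree $\deg(X)\neq0$, up to sign, and the claim follows.

{\em Step 2. The functional $\theta_\gamma$ is integral and its reduction satisfies (\ref{fixedeq}).} By the primitive comparison theorem \cite[Theorem~5.1]{Sc1} and passage to the limit, the maps
$$\kcirc e\to H^{2n}(X,\widehat\cO^+(n))\qquad\text{and}\qquad(\kcirc/p)\,e\to H^{2n}(X,(\cO^+/p)(n))$$
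are almost isomorphisms. The class $\gamma\cup\xi$ is defined in the target of the first map. Hence $\theta_\gamma(\xi)\in\kcirc$, and $\gamma\cup\xi-\theta_\gamma(\xi)e$ is almost zero.

Now reduce modulo $p$. The Frobenius of $\cO^+/p$ fixes $\gamma$ and $e$, preserves almost zero elements, and is compatible with the Frobenius $F$ of $H/pH$. Therefore $(\theta_\gamma(F\xi)-\theta_\gamma(\xi)^p)e$ is almost zero modulo $p$. So $\theta_\gamma(F\xi)$ and $\theta_\gamma(\xi)^p$ have the same image in $\tilk$.

{\em Step 3. Every solution of (\ref{fixedeq}) occurs.} Let $u\in H^n(Y,\FF_p)=H^n(\cX,\FF_p)$. Its images in $H/pH$ and in $H^n(X,\FF_p)$ define the same class in $H^n(X,\cO^+/p)$. Hence the reduction of $\theta_\gamma$ takes $u$ to the Poincar\'e pairing $\langle\gamma,u\rangle\in\FF_p$. By Lemma~\ref{speclem} and Poincar\'e duality, any linear map $H^n(Y,\FF_p)\to\FF_p$ is the pairing with an element of $H^n(X,\mu_p^{\otimes n})$. This element lifts to a class $\gamma$, because the integral cohomology of a smooth complete intersection is torsion free. Replacing $\gamma$ by $-\gamma$ if needed, we obtain that $\HT(\gamma)$ is a section of $\omega_\cX$ with the prescribed reduction.
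\end{proof}

\section{Skeletons of $F$-pure models}
It remains to apply Theorem~\ref{liftth} locally. For this we realize a given singularity inside a complete intersection model with enough canonical forms.

\subsection{Globalization}
By a {\em chart} we mean an admissible formal scheme $\fZ=\Spf(A)$ with
$$A=\kcirc\{x_1,\dots,x_N\}/(F_1,\dots,F_c),\qquad c=N-n\ge1,$$
whose closed fiber is non-empty of pure dimension $n$ and whose generic fiber is quasi-smooth. Its dualizing sheaf is generated by the residue form $\Res(dx/F)$.

An $F$-pure model is covered by charts. Indeed, locally the ideal of the closed fiber in an affine space is generated by the right number of elements after inverting one function. The inverse can be added as a new variable, and by flatness any lifts of the generators generate the ideal of the model.

The last part of the next proof is the approximation argument of Tougeron and Elkik \cite{El}.

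\begin{lem}\label{globlem}
Let $\fZ$ be a chart and $\bar\phi\in H^0(\fZ_s,\omega)$. There exist a complete intersection model $\cX$ and an open immersion of $\fZ$ into its formal completion such that $\bar\phi$ extends to a global section of $\omega_Y$.
\end{lem}
\begin{proof}
Let $a\in A^N$ be the tuple of coordinates. By quasi-smoothness, the ideal of maximal minors of the Jacobian matrix $\partial F(a)$ contains an element $\varpi\in k$ with $0<|\varpi|<1$. So there is an $N\times c$ matrix $Q$ over $A$ with $\partial F(a)Q=\varpi\cdot{\rm Id}$.

The ideal of leading forms of $(\bar F)\subset\tilk[x]$ has height $c$. Hence we can choose $\bar P_1,\dots,\bar P_c\in(\bar F)$ whose leading forms constitute a regular sequence. Lift them to polynomials $P_i$ of the same degrees $d_i$, and choose polynomials $G_i\equiv F_i\pmod{\varpi^3}$. The elements $P_i(a)$ are topologically nilpotent. Fix $m\ge2$ so large that $md_i>\deg(G_i)$ and $P_i(a)^{m-1}\in\varpi^3A$ for all $i$, and set
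$$E_i=G_i+P_i^m+\varpi^3R_i,$$
where $R_i\in\kcirc[x]$ has degree at most $md_i$. Let $\cX\subset\PP^N_{\kcirc}$ be given by the homogenizations of the $E_i$ in degrees $md_i$. The possible tuples $R$ are Zariski dense in the space of coefficients, so we can choose them so that the generic fiber is a smooth complete intersection.

The leading form of $\bar E_i$ is the $m$-th power of that of $\bar P_i$. So $Y$ meets the hyperplane at infinity in dimension $n-1$, and $\cX$ is a complete intersection model. Next, $\bar E=(1+\bar B)\bar F$ for a matrix $\bar B$ with entries in $(\bar F)$. Hence $\fZ_s$ is the open subscheme of $Y\cap\AA^N$ where $\det(1+\bar B)\ne0$, and $\Res(dx/\bar E)=\Res(dx/\bar F)$ on it. Write $\bar\phi=u\,\Res(dx/\bar F)$ with a polynomial $u$, which does not depend on $m$. The form $u\,\Res(dx/\bar E)$ is a global section of $\omega_Y=\cO(m\sum d_i-N-1)$ once $\deg(u)\le m\sum d_i-N-1$, and we take $m$ large enough for this.

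It remains to lift the open immersion $\fZ_s\hookrightarrow Y$. We have $E(a)\equiv0$ and $\partial E(a)\equiv\partial F(a)$ modulo $\varpi^3$. So for $w\in A^c$ the equation $E(a+\varpi^2Qw)=0$, divided by $\varpi^3$, has the form $w=w_0+\varpi\Phi(w)$, where $w_0\in A^c$ and $\Phi$ is a polynomial map over $A$. It has a solution by the contraction principle. The solution defines a morphism from $\fZ$ to the formal completion of $\cX$ which reduces to $\fZ_s\hookrightarrow Y$. Both formal schemes are flat, so this morphism is an open immersion.
\end{proof}

\subsection{Logarithmic generators}
The following lemma is where $F$-purity is used.

\begin{lem}\label{keylem}
Let $\fX$ be an $F$-pure model and $z\in\fX_s$ a closed point. There exist a chart $\fZ\subseteq\fX$ containing $z$, a finite \'etale covering $\fZ'\to\fZ$, and an open immersion of $\fZ'$ into the formal completion of a complete intersection model $\cX'$, such that $\omega_{\fZ'}$ is generated by a form $\psi\in\Lambda(X')$.
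\end{lem}
\begin{proof}
Choose a chart $\fZ$ containing $z$ and a generator $\phi_0$ of $\omega_{\fZ_s}$. Define a $p^{-1}$-linear map $\sigma$ on functions by $C(h\phi_0)=\sigma(h)\phi_0$. By $F$-purity there is a function $b$ with $\sigma(b)=1$. We can assume that $b(z)\ne0$. Indeed, otherwise we replace $b$ by $b+1-b\,\sigma(1)^p$, which has the same image under $\sigma$ and equals 1 at $z$. Shrinking $\fZ$, we can assume that $b$ is a unit.

Lift $b$ to $\fZ$, and let $\fZ'$ be obtained by adjoining $y$ with $y^{p-1}=b$. This is a chart, finite and \'etale over $\fZ$. The form $\bar\phi=\phi_0/y$ generates $\omega_{\fZ'_s}$, and it is Cartier-fixed because
$$C(\phi_0/y)=C(y^{-p}\,b\,\phi_0)=y^{-1}C(b\phi_0)=\phi_0/y.$$

By Lemma~\ref{globlem} we can embed $\fZ'$ into the formal completion of a complete intersection model $\cX'$, with closed fiber $Y'$, so that $\bar\phi$ extends to $\bar\psi\in H^0(Y',\omega)$. For any $e$ the section $C^e\bar\psi$ also extends $\bar\phi$. For a large $e$ it lies in the subspace of $H^0(Y',\omega)$ on which $C$ is bijective, and this subspace is spanned by Cartier-fixed sections. By Theorem~\ref{liftth}, $C^e\bar\psi$ is the reduction of a section $\psi$ of $\omega_{\cX'}$ that lies in $\Lambda(X')$. It generates $\omega_{\fZ'}$, since $\bar\phi$ generates $\omega_{\fZ'_s}$.
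\end{proof}

\subsection{Main theorem}
Recall that $\rho$ is the K\"ahler seminorm of a local generator of $\omega_\fX$.

\begin{theor}\label{skeletonth}
Let $\fX$ be an $F$-pure model with generic fiber $X$. Then $\rho\le1$ on $X$, and $S(\fX)=\{\rho=1\}$ is a compact PL subspace consisting of monomial points. It contains the points that reduce to the generic points of $\fX_s$.
\end{theor}
\begin{proof}
An $F$-pure scheme is reduced, so $\fX$ is smooth at the generic points of $\fX_s$. Choosing \'etale coordinates there and using (K2), we see that $\rho=1$ at the corresponding points of $X$.

By (P3) it suffices to prove the other claims for a chart $\fZ$ as in Lemma~\ref{keylem}. Let $q\colon Z'\to Z$ be the generic fiber of $\fZ'\to\fZ$. By (K2) we have $\rho\circ q=\|\psi\|$. So Theorem~\ref{logth} shows that $\rho\le1$. It also provides a dense open $U\subseteq X'$ and finitely many tuples $f_j$ of units on $U$ such that
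$$q^{-1}(S(\fZ))\subseteq\bigcup_jS(f_j).$$
In particular, all points of $S(\fZ)$ are monomial.

We now descend the tuples to $Z$. Let $W\subseteq Z$ be the complement of the nowhere dense Zariski closed set $q(Z'\setminus U^\an)$. The functions $f_{ji}$ are invertible on $q^{-1}(W)$. Let $h_1,\dots,h_m\in\cO(W)$ be the coefficients of their characteristic polynomials with respect to $q$. Replace each $h_l$ by 1 on those connected components of $W$ where it vanishes identically, and then remove the zero loci of the $h_l$ from $W$. The new $W$ still contains all monomial points.

Let $x\in S(\fZ)$, and choose a preimage $x'\in S(f_j)$. In the characteristic equation of $f_{ji}$ keep the terms of maximal absolute value at $x'$. This shows that $\tilde f_{ji}$ is algebraic over the graded field generated by the graded reduction of $k$ and $\tilde h_1,\dots,\tilde h_m$. Since $\tilde f_{j1},\dots,\tilde f_{jn}$ are algebraically independent, so are some $n$ of the elements $\tilde h_l$. Thus $S(\fZ)$ is contained in the union of the sets $S(h)$, where $h$ runs over the $n$-tuples formed from $h_1,\dots,h_m$. It remains to apply Lemma~\ref{pllem} to a generator of $\omega_\fZ$.
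\end{proof}

\subsection{Pluricanonical forms}
The skeleton of the model controls all maximality loci at once.

\begin{theor}\label{maxth}
Let $\fX$ be an $F$-pure model with generic fiber $X$.

(i) Any non-zero $\phi\in H^0(X,\omega_X^{\otimes m})$ can be rescaled to a section of $\omega_\fX^{\otimes m}$ with a non-zero reduction. After this rescaling, the maximum of $\|\phi\|$ equals 1 and $M_\phi=S(\fX_\phi)$, where $\fX_\phi\subseteq\fX$ is the open formal subscheme on which $\phi$ is a generator. In particular, Conjecture~\ref{mainconj} holds for $\phi$.

(ii) The essential skeleton $\Sk(X)$ is a compact PL subspace of $S(\fX)$, and it is the union of finitely many sets $M_\phi$.
\end{theor}
\begin{proof}
On a chart $\Spf(A)$ write $\phi=h\,\eta^{\otimes m}$, where $\eta$ generates $\omega_\fX$ and $h\in A\otimes k$. The closed fiber is reduced, so the spectral norm on $A\otimes k$ takes values in $|k|$ and its unit ball is $A$. Taking the maximum over a finite covering by charts, we obtain the rescaling.

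Now $\|\phi\|_x=|h(x)|\rho(x)^m$, and both factors are at most 1 by Theorem~\ref{skeletonth}. The product equals 1 if and only if $x$ reduces to $\fX_\phi$ and $\rho(x)=1$, that is, $x\in S(\fX_\phi)$. Since $\fX_\phi$ is a non-empty $F$-pure model, its skeleton is a non-empty compact PL subspace. This proves (i).

The union $\fX'$ of all $\fX_\phi$ is an open formal subscheme. The space $\fX_s$ is Noetherian, so finitely many $\fX_\phi$ cover $\fX'$. By (i), $\Sk(X)=S(\fX')$, and (ii) follows from Theorem~\ref{skeletonth}.
\end{proof}

\begin{cor}
Conjecture~\ref{mainconj} holds for any compact quasi-smooth space covered by finitely many analytic domains that possess $F$-pure models.
\end{cor}
\begin{proof}
The intersection of $M_\phi$ with such a domain is either empty or the maximality locus of the restriction of $\phi$. Apply Theorem~\ref{maxth} and (P3).
\end{proof}

\begin{exam}
Let $X\subset\PP^{n+1}_k$ be a smooth hypersurface of degree $n+2$, given by a form $G$ over $\kcirc$. Assume that the monomial $(x_0\cdots x_{n+1})^{p-1}$ occurs in $\bar G^{\,p-1}$. Then the hypersurface $G=0$ over $\kcirc$ is an $F$-pure model $\fX$ with trivial dualizing sheaf. So the maximality locus of the volume form equals $S(\fX)$ and is a finite polyhedron. For instance, this covers every smooth hypersurface $x_0\cdots x_{n+1}=\pi G'$ with $|\pi|<1$, where $G'$ is an arbitrary form over $\kcirc$.
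\end{exam}

\begin{rem}
(i) The complete intersection hypothesis is used to move a singular closed fiber to a smooth ordinary one in Lemma~\ref{speclem}. In mixed characteristic we do not know whether it can be weakened to the Gorenstein property.

(ii) The method does not go beyond $F$-purity. A Cartier-fixed generator of the dualizing sheaf forces the Cartier operator to be surjective. So the argument does not apply to log canonical closed fibers that are not $F$-pure, such as the cone over a supersingular elliptic curve. Conjecture~\ref{mainconj} remains open in general.
\end{rem}

\end{document}
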